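\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Sis}{\Sigma^\star}
\newcommand{\Sio}{\Sigma^\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The ambiguity dichotomy for Turing machines]{An Elementary Proof of the Ambiguity Dichotomy for $\om$-Languages of Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\om$-language is recursive if a non-deterministic B\"uchi Turing machine accepts it. Finkel proved that such a language is unambiguous exactly when it is in the class $\Delta^1_1$, and that otherwise each machine accepting it has $2^{\aleph_0}$ accepting runs on infinitely many words. His proof rests on five results of effective descriptive set theory, among them the effective Lusin--Novikov theorem. We give a short proof from the definitions, which uses one well-founded recursion on sets of finite words and quotes no theorem of descriptive set theory. The same recursion gives Finkel's theorem that a non-Borel recursive $\om$-language has the maximum degree of ambiguity.
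\end{abstract}

\maketitle

\section{Introduction}

Turing machines reading infinite words were studied in the 1970s by Staiger and Wagner \cite{SW78} and by Cohen and Gold \cite{CG78}. With non-determinism and a B\"uchi acceptance condition they accept the effective analytic sets, also called recursive $\om$-languages; see the survey \cite{Staiger97}. These machines cannot in general be made deterministic, and so one asks how many accepting runs a machine for a given language must have.

For B\"uchi transition systems with countably many states, Arnold showed that one accepting run per word suffices exactly for the Borel sets \cite{Arnold83}. For Turing machines the question was answered by Finkel, with the following dichotomy \cite[Theorems 3.6 and 4.4]{Finkel14}.

\begin{quote}
\emph{A recursive $\om$-language in the class $\Delta^1_1$ is accepted by an unambiguous B\"uchi Turing machine. If a recursive $\om$-language is not in $\Delta^1_1$, then every B\"uchi Turing machine accepting it has $2^{\aleph_0}$ accepting runs on each of infinitely many $\om$-words.}
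\end{quote}

\noindent Extending his work with Simonnet \cite{FS03}, he also showed that there are $2^{\aleph_0}$ such words when the language is not Borel \cite[Theorem 4.2]{Finkel14}.

The proofs of Theorems 3.6 and 4.4 in \cite{Finkel14} draw on five substantial results. Three are taken from \cite{Mos09}: the preservation of $\Delta^1_1$ under injective recursive images, the effective perfect set theorem, and the effective Lusin--Novikov theorem. The other two are the coding of $\Delta^1_1$-sets from \cite{HKL90} and a representation of $\Delta^1_1$-sets by transition systems, derived in \cite{FL09} from an effective theorem of Kuratowski.

Several proofs of the Lusin--Novikov theorem are available. The usual one goes through isolated points, sets of uniqueness and the separation theorem, see \cite{Kechris95,Melleray26}. Shinko \cite{Shinko} has a short elementary proof of the classical theorem by means of $\sigma$-ideals, and Thornton \cite{Thornton21} obtains an effective version in his work on Gandy--Harrington methods. To reach the dichotomy from any of these proofs one needs the theorem in effective form, a way to remove the exceptional words, and a separate argument turning a $\Delta^1_1$-set into an unambiguous machine.

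Here we build the unambiguous machine directly. The finite attempts to exhibit a word with a perfect set of accepting runs are related by extension. When this relation is well-founded, we write along it a system of equations with exactly one solution for each input, and one bit of the solution tells whether the input is accepted. A machine which guesses the solution and checks the equations is then unambiguous. Each implication in Finkel's theorems follows from this one construction in a few lines. No ordinal notations, Borel codes, boundedness theorem or recursion theorem are involved.

The theorems are Finkel's, and several ingredients of our proof are also known. Recursion along a well-founded tree of attempts comes from the constructive proof of the Lusin separation theorem, see \cite{Mos09,Mos10}. Approximating a Cantor set inside one fibre by finite families is the usual method for dichotomies of this kind, and is used in \cite{Shinko}. Our equations iterate an operator akin to the Cantor--Bendixson derivative; for the classical uniform bounds on such iterations see \cite{Mauldin78}. Guessing a uniquely determined table of truth values is folklore, as with the evaluation maps of Borel codes in \cite[Section V.3]{Simpson09}. Our contribution is the system (\ref{system}) and Lemma \ref{key}, which we have not met in the literature and which take the place of the five results above.

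Section 2 contains the definitions and two routine lemmas on machines. Section 3 gives the construction and characterizes the unambiguous languages. The dichotomy and the non-Borel case are deduced in Section 4, and Section 5 collects a few remarks.

\section{Reminder of some standard notions}

All alphabets are finite. We write $\Sis$ and $\Sio$ for the sets of finite and infinite words over $\Si$, $\eps$ for the empty word, $x[n]$ for the prefix of length $n$ of $x$, and $L^-$ for the complement of $L\subseteq\Sio$. The notation $s\sqsubseteq t$ means that $s$ is a prefix of $t$, or that $t$ is an \emph{extension} of $s$, and $s\sqsubset t$ means that moreover $s\neq t$. Two words are \emph{comparable} if one extends the other. A \emph{chain} is a set of pairwise comparable finite words. A set $S$ of finite words is \emph{splitting} if it is non-empty and each of its elements has two incomparable extensions in $S$.

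A relation $R(x,Z)$ between words $x\in\Sio$ and sets $Z\subseteq\N$ is \emph{arithmetical} if it can be written
\begin{equation}\label{prenex}
\mathsf{Q}_1n_1\cdots\mathsf{Q}_kn_k\ \varphi(x,Z,n_1,\dots,n_k),
\end{equation}
where the $\mathsf{Q}_i$ are quantifiers over $\N$ and $\varphi$ is decidable with oracles $x$ and $Z$. These relations are closed under Boolean operations and quantification over $\N$. As usual, finite objects are coded by integers, and finite tuples of sets or $\om$-words by a single set. An $\om$-language is in the class $\Si^1_1$ if it has the form $\{x\mid\exists Z\ R(x,Z)\}$ with $R$ arithmetical. It is in $\Delta^1_1$ if both it and its complement are in $\Si^1_1$.

We use the machine model of \cite{Finkel14}.

\begin{defi}
A \emph{B\"uchi Turing machine} $\M$ is a non-deterministic Turing machine with state set $Q$, tape alphabet $\Gamma\supseteq\Si$, and a set $F\subseteq Q$ of final states. A \emph{run} on $x\in\Sio$ is an infinite sequence of successive configurations, beginning in the initial state with $x$ on the tape and the head on cell $1$. It is \emph{accepting} if it visits every cell and enters $F$ infinitely often. The words having an accepting run form the language $L(\M)$, and such languages are called \emph{recursive}. The machine is \emph{unambiguous} if no word has two accepting runs. A recursive $\om$-language is \emph{unambiguous} if some unambiguous machine accepts it, and \emph{inherently ambiguous} otherwise.
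\end{defi}

The next definition keeps only what we need to know about a machine. It is a form of the familiar description of B\"uchi acceptance by limits of finitary languages \cite{Staiger97}.

\begin{defi}
A \emph{presentation} over an alphabet $A$ assigns to each $u\in\Sis$ a set $T(u)\subseteq A^\star$ containing $\eps$, in such a way that $u\sqsubseteq v$ implies $T(u)\subseteq T(v)$. It is \emph{recursive} if the relation $s\in T(u)$ is decidable. For $x\in\Sio$ we put $T(x)=\bigcup_nT(x[n])$, and we define
\begin{align*}
L(T)&=\{x\in\Sio\mid T(x)\text{ includes an infinite chain}\},\\
D(T)&=\{x\in\Sio\mid T(x)\text{ includes a splitting set}\}.
\end{align*}
\end{defi}

A splitting set includes an infinite chain, so $D(T)\subseteq L(T)$. If $T$ is recursive, both sets are in $\Si^1_1$ by their definitions.

\begin{lem}\label{pres}
For each B\"uchi Turing machine $\M$ there is a recursive presentation $T$ such that $L(T)=L(\M)$ and every $x\in D(T)$ has $2^{\aleph_0}$ accepting runs.
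\end{lem}

\begin{proof}
Record a step of $\M$ by the new state, the letter written and the displacement of the head. This is a letter of $A=Q\times\Gamma\times\{-1,0,1\}$. On a given input, we identify finite computations and runs with their records in $A^\star$ and $A^\om$. The \emph{score} of a finite computation is the minimum of two numbers: the number of its steps entering $F$, and the rightmost position reached. The score never decreases along a run, and the run is accepting iff the score increases infinitely often.

Let $T(u)$ consist of $\eps$ and of the computations of length at most $|u|$, on an input beginning with $u$, whose last step increases the score. These computations read nothing beyond $u$, so $T$ is a recursive presentation. The accepting runs on $x$ are exactly the words of $A^\om$ with infinitely many prefixes in $T(x)$. Hence $L(T)=L(\M)$. If $T(x)$ includes a splitting set, then repeatedly choosing two incomparable extensions in that set gives a full binary tree of elements of $T(x)$. Its $2^{\aleph_0}$ branches determine distinct accepting runs on $x$.
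\end{proof}

The second lemma goes from formulas back to machines, and keeps count of the witnesses.

\begin{lem}\label{guess}
For each arithmetical relation $R(x,Z)$ there is a B\"uchi Turing machine whose accepting runs on any word $x$ are in bijection with the sets $Z$ satisfying $R(x,Z)$.
\end{lem}

\begin{proof}
Write $R$ as in (\ref{prenex}). For $0\leq i\leq k$ introduce an unknown $i$-ary relation $Y_i$ on $\N$, so that $Y_0$ is a truth value. Require that $Y_0$ be true and that, for all tuples $\bar n$ of the appropriate lengths,
\[
Y_k(\bar n)\Leftrightarrow\varphi(x,Z,\bar n),\qquad
Y_{i-1}(\bar n)\Leftrightarrow\mathsf{Q}_im\ Y_i(\bar n,m)\quad(1\leq i\leq k).
\]
Given $x$ and $Z$, the equivalences determine $Y_k,\dots,Y_0$ in turn. So the requirements have one solution if $R(x,Z)$ holds, and none otherwise. Each requirement has the form $\forall\exists$. Indeed $p\Leftrightarrow\exists m\,q(m)$ says
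\[
\forall l\,\exists m\,[(q(l)\Rightarrow p)\wedge(p\Rightarrow q(m))],
\]
and the case of a universal quantifier follows by negating both sides. Interleave the truth values of $Z,Y_0,\dots,Y_k$ into one word $y\in\{0,1\}^\om$ by a recursive bijection. Then the sets $Z$ with $R(x,Z)$ are in bijection with the words $y$ satisfying a condition $\forall n\,\exists m\ \psi(x,y,n,m)$, where $\psi$ is decidable with oracles $x$ and $y$.

The machine keeps its input intact and works on additional tracks. It guesses the letters of $y$ in order, as they are needed, and stores them; it has no other non-deterministic steps. In round $n=0,1,2,\dots$ it visits cell $n+1$, guesses one new letter of $y$, and searches for an $m$ with $\psi(x,y,n,m)$. On finding one it passes once through its only final state and starts the next round. A run is accepting iff it completes all rounds. Such a run guesses an entire word $y$ satisfying the condition, and each such $y$ is guessed by exactly one accepting run.
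\end{proof}

In particular the two lemmas give back a known fact: the recursive $\om$-languages, the $\Si^1_1$-sets, and the sets $L(T)$ with $T$ recursive are the same.

\section{Unambiguous recursive $\om$-languages}

Consider two presentations $T$ and $T'$, the first over the alphabet $A$, such that
\begin{equation}\label{hyp}
L(T)^-\subseteq L(T')\subseteq D(T)^-.
\end{equation}
We look at the finite attempts to build a word in the empty set $L(T')\cap D(T)$.

\begin{defi}
A \emph{stage} is a triple $w=(u,t,S)$, where $u\in\Sis$, $t\in T'(u)$, and $S$ is a non-empty finite subset of $T(u)$. The initial stage is $w_0=(\eps,\eps,\{\eps\})$. A stage $w'=(u',t',S')$ is a \emph{successor} of $w$, written $w\to w'$, if $u\sqsubset u'$, $t\sqsubset t'$, and each element of $S$ has two incomparable extensions in $S'$.
\end{defi}

There is no infinite path $(u_1,t_1,S_1)\to(u_2,t_2,S_2)\to\cdots$. Otherwise the $u_n$ would be prefixes of one word $x\in\Sio$, the $t_n$ would form an infinite chain in $T'(x)$, and $\bigcup_nS_n$ would be a splitting subset of $T(x)$, against (\ref{hyp}). We may therefore use well-founded recursion and induction, passing from the successors of a stage to the stage itself.

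For $V\subseteq A^\star$, let $\partial V$ be the set of words of $A^\star$ having infinitely many extensions in $V$. By recursion, for each $x\in\Sio$ there is \emph{exactly one} family $(Z_w)$ of subsets of $A^\star$, indexed by all the stages, such that
\begin{equation}\label{system}
Z_w=\partial\Bigl(T(x)\cap\bigcap_{w\to w'}Z_{w'}\Bigr)\qquad\text{for every stage }w.
\end{equation}
When $w$ has no successor, this reads $Z_w=\partial T(x)$.

\begin{lem}\label{key}
Assume \textup{(\ref{hyp})}. Let $x\in\Sio$ and let $(Z_w)$ be the solution of \textup{(\ref{system})}. Then $x\in L(T)$ iff $\eps\in Z_{w_0}$.
\end{lem}

\begin{proof}
Suppose that $x\in L(T)$, and take an infinite chain $C\subseteq T(x)$ containing $\eps$. If $C\subseteq Z_{w'}$ for every successor $w'$ of $w$, then $C\subseteq\partial C\subseteq Z_w$. By induction $C\subseteq Z_w$ for all $w$, so $\eps\in Z_{w_0}$.

Suppose that $x\notin L(T)$. By (\ref{hyp}) there is an infinite chain $C'\subseteq T'(x)$ containing $\eps$. Call a stage $w=(u,t,S)$ \emph{good} if $u$ is a prefix of $x$, $t\in C'$, and $S\subseteq Z_w$. We claim that each good stage $w$ has a good successor. Put
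\[
V=T(x)\cap\bigcap_{w\to w'}Z_{w'},
\]
so that $S\subseteq\partial V$. Each $s\in S$ has infinitely many extensions in $V$. Two of them are incomparable, since $T(x)$ includes no infinite chain. Choose two such extensions for each $s\in S$, and let $S'\subseteq V$ be the finite set of chosen words. Take $t'\in C'$ longer than $t$. Take a prefix $u'$ of $x$, longer than $u$, with $t'\in T'(u')$ and $S'\subseteq T(u')$. Then $w'=(u',t',S')$ is a successor of $w$. Hence $S'\subseteq V\subseteq Z_{w'}$, and $w'$ is good.

Since there is no infinite path, no stage is good. For $w_0$ this means that $\eps\notin Z_{w_0}$.
\end{proof}

We now let a machine guess the solution.

\begin{prop}\label{disamb}
Let $T$ be a recursive presentation, and suppose that some $\Si^1_1$-set $K$ satisfies $L(T)^-\subseteq K\subseteq D(T)^-$. Then $L(T)$ and $L(T)^-$ are both accepted by unambiguous B\"uchi Turing machines. In particular $L(T)\in\Delta^1_1$.
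\end{prop}

\begin{proof}
Write $K=L(T')$ with $T'$ recursive, so that (\ref{hyp}) holds. The set of stages and the relation $\to$ are decidable. Number the pairs $(w,s)$, with $w$ a stage and $s\in A^\star$, by a recursive bijection; the families $(Z_w)$ are then the sets $Z\subseteq\N$. The system (\ref{system}) says that for all $w$ and $s$,
\begin{equation}\label{formula}
s\in Z_w\iff\forall n\,\exists s'\sqsupseteq s\ \bigl[\,|s'|\geq n\ \wedge\ s'\in T(x)\ \wedge\ \forall w'\,(w\to w'\ \Rightarrow\ s'\in Z_{w'})\bigr].
\end{equation}
This is an arithmetical relation between $x$ and $Z$. By Lemma \ref{key}, its conjunction with $\eps\in Z_{w_0}$ is satisfied by exactly one $Z$ when $x\in L(T)$, and by none otherwise. Lemma \ref{guess} now gives an unambiguous machine for $L(T)$. The conjunction with $\eps\notin Z_{w_0}$ gives one for $L(T)^-$.
\end{proof}

The two extreme choices of $K$ yield the first half of the dichotomy.

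\begin{thm}[{\cite[Theorem 3.6]{Finkel14}}]\label{unamb}
An $\om$-language $L\subseteq\Sio$ is accepted by an unambiguous B\"uchi Turing machine iff $L\in\Delta^1_1$.
\end{thm}

\begin{proof}
If an unambiguous machine accepts $L$, then Lemma \ref{pres} gives a recursive $T$ with $L(T)=L$ and $D(T)=\emptyset$. Apply Proposition \ref{disamb} with $K=\Sio$. Conversely, if $L\in\Delta^1_1$, write $L=L(T)$ with $T$ recursive and apply Proposition \ref{disamb} with $K=L^-$.
\end{proof}

\section{Inherently ambiguous recursive $\om$-languages}

A third choice of $K$ completes the proof of the dichotomy.

\begin{thm}[{\cite[Theorem 4.4]{Finkel14}}]\label{dich}
Let $\M$ be a B\"uchi Turing machine such that $L(\M)$ is not in $\Delta^1_1$, or equivalently is inherently ambiguous. Then $\M$ has $2^{\aleph_0}$ accepting runs on each of infinitely many $\om$-words.
\end{thm}

\begin{proof}
Let $T$ be given by Lemma \ref{pres}. It suffices to show that $D(T)$ is infinite. Suppose that it has exactly $k$ elements, where $k\in\N$. We use the familiar counting argument: a word $x$ lies outside $D(T)$ iff $D(T)$ has $k$ elements other than $x$. That is, $x\notin D(T)$ iff there exist $x_1,\dots,x_k\in\Sio$ and $S_1,\dots,S_k\subseteq A^\star$ such that
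\begin{center}
$x,x_1,\dots,x_k$ are pairwise distinct, and each $S_i$ is a splitting subset of $T(x_i)$.
\end{center}
The displayed condition is arithmetical, so $K=D(T)^-$ is in $\Si^1_1$. Also $L(T)^-\subseteq K$. Proposition \ref{disamb} gives $L(\M)\in\Delta^1_1$, a contradiction.
\end{proof}

Lemma \ref{key} does not require the presentations to be recursive. For this reason it also gives the companion theorem on non-Borel languages.

\begin{thm}[{\cite[Theorem 4.2]{Finkel14}}]\label{max}
Let $\M$ be a B\"uchi Turing machine such that $L(\M)$ is not Borel in the Cantor topology. Then $\M$ has $2^{\aleph_0}$ accepting runs on each of $2^{\aleph_0}$ $\om$-words.
\end{thm}

\begin{proof}
Let $T$ be given by Lemma \ref{pres}. We show that $D(T)$ has cardinality $2^{\aleph_0}$. Suppose first that it is countable, say $D(T)=\{d_i\mid i\in I\}$ with $I\subseteq\N$. The presentation
\[
T'(u)=\{0^n\mid u\text{ is a prefix of no }d_i\text{ with }i\in I,\ i<n\}
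\]
has $L(T')=D(T)^-$, so (\ref{hyp}) holds. Let $B_{w,s}$ be the set of words $x$ for which the solution of (\ref{system}) has $s\in Z_w$. In (\ref{formula}) the quantifiers range over countable sets, and the condition $s'\in T(x)$ is open in $x$. By induction on $w$, all the sets $B_{w,s}$ are Borel. But $L(\M)=B_{w_0,\eps}$ by Lemma \ref{key}, a contradiction.

Thus $D(T)$ is an uncountable $\Si^1_1$-set. It is a classical theorem of Suslin that such a set has cardinality $2^{\aleph_0}$ (see \cite{Kechris95}), and we include the usual argument. Write $D(T)=L(U)$ for a presentation $U$. For $u\in\Sis$ and $t\in U(u)$, let $E(u,t)$ be the set of $x\in u\Sio$ such that $t$ belongs to an infinite chain in $U(x)$. Call $(u,t)$ \emph{large} if $E(u,t)$ is uncountable. The pair $(\eps,\eps)$ is large, and the union $N$ of all the countable sets $E(u,t)$ is countable.

Given a large pair $(u,t)$, pick distinct words $x_0,x_1\in E(u,t)\setminus N$. Choose $t_i\sqsupset t$ in an infinite chain of $U(x_i)$. Then choose prefixes $u_i\sqsupset u$ of $x_i$, so long that $t_i\in U(u_i)$ and that $u_0,u_1$ are incomparable. Both pairs $(u_i,t_i)$ are large, because $x_i\in E(u_i,t_i)\setminus N$. Iterating gives a full binary tree of pairs. Along each branch the first components converge to a word $x$, and the second components form an infinite chain in $U(x)$. Different branches thus give different elements of $D(T)$.
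\end{proof}

\section{Concluding remarks}

The whole dichotomy has come from Proposition \ref{disamb}, applied with $K=\Sio$, $K=L(T)^-$ and $K=D(T)^-$. Its proof is an explicit construction. In particular, the case $K=\Sio$ is an algorithm which takes a machine $\M$ with at most countably many accepting runs on each word, and returns unambiguous machines for $L(\M)$ and for its complement.

The choice of acceptance condition plays little part. Being the record of an accepting run on $x$ is also arithmetical for Muller acceptance, and for the complete non-oscillating runs of \cite{CG78}. Lemma \ref{guess} turns a machine of either kind into a B\"uchi Turing machine with the same number of accepting runs on every word. Theorems \ref{dich} and \ref{max} therefore hold for these machines too.

\end{document}
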